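\documentclass[a4paper,12pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[shortlabels]{enumitem}
\usepackage[breaklinks]{hyperref}
\setlist[enumerate,1]{(1)}
\setlist{nosep}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\lisse}{\mathrm{lisse}}
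\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\Qlb}{\overline{\Q_\ell}}
\newcommand{\Qlib}{\overline{\Q_{\ell_i}}}
\numberwithin{equation}{section}

\begin{document}

\title{Compatibility along the boundary\\ by restriction to curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lu and Zheng that, after
stratification, compatibility of $\ell$-adic sheaves extends to the boundary
of suitable compactifications. An unramified twist of a Galois alteration
allows each trace at the boundary to be computed on a regular scheme of
dimension one. The proof needs no stacks, no absolute purity, and no theorem
on the compatibility of direct images. Cohomology is used only for curves
over a finite field.
\end{abstract}

\section{Introduction}\label{s.intro}

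Throughout, $\cO_K$ is an excellent Henselian discrete valuation ring with
fraction field $K$ and finite residue field $k=\F_q$ of characteristic $p$,
and $S=\Spec(\cO_K)$. We are given a field $Q$ and embeddings $\iota_i\colon
Q\to\Qlib$, $i\in I$, where the $\ell_i$ are primes different from $p$. A
family of numbers $(a_i)\in\prod_{i\in I}\Qlib$ is \emph{compatible} if it
equals $(\iota_i(a))$ for some $a\in Q$. A connected $S$-scheme $Y$ has a
degree map
\[
\deg\colon \pi_1(Y)\to\pi_1(S)\simeq\Gal(\bar k/k)\simeq\hat\Z,
\]
normalized so that the geometric Frobenius $\Fr$ has degree $1$, and a Weil
group $W(Y)=\deg^{-1}(\Z)$. Base points do not affect traces and are omitted.

For $X$ of finite type over $S$, write $\lvert X\rvert$ for the set of points
that are closed in $X_k$ or in $X_K$, and $K_\lisse(X,\Qlb)$ for the
Grothendieck group of lisse $\Qlb$-sheaves. A \emph{system} on $X$ is an
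element $(L_i)$ of $\prod_{i\in I}K_\lisse(X,\Qlib)$. It is \emph{compatible}
if the family $(\tr(F,L_i))$ is compatible whenever $x\in\lvert X\rvert$ and
$F\in W(x)$. Lu and Zheng \cite[Definition 1.1]{LZ} extend this condition to
points of the boundary.

\begin{defn}
Suppose that $X$ is open and dense in a normal scheme $\bar X$ of finite type
over $S$. For $x\in\lvert\bar X\rvert$, let $\bar X_{(x)}$ be the
Henselization at $x$ and put $X_{(x)}=X\times_{\bar X}\bar X_{(x)}$. A system
$(L_i)$ on $X$ is \emph{compatible at $x$} if $(\tr(F,L_i))$ is compatible
for all $F\in W(X_{(x)})$. It is \emph{compatible on $\bar X$} if this holds
at all $x\in\lvert\bar X\rvert$.
\end{defn}

When $\bar X$ is also proper over $S$, it is called a \emph{normal
compactification} of $X$. The purpose of this paper is to give a simpler
proof of the following result \cite[Theorem 1.2]{LZ}.

\begin{theorem}[Lu--Zheng]\label{t.main}
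Assume $I$ finite, and let $(L_i)$ be a compatible system on a scheme $X$ of
finite type over $S$. Then $X$ has a finite stratification by normal
subschemes $X_\alpha$, with normal compactifications $X_\alpha\subseteq\bar
X_\alpha$ over $S$, such that $(L_i|_{X_\alpha})$ is compatible on $\bar
X_\alpha$ for each $\alpha$.
\end{theorem}

For curves over $k$ this goes back to Deligne \cite[Th\'eor\`eme
9.8]{Deligne}. From the general case Lu and Zheng derive a valuative
criterion for compatibility and the equicharacteristic case of conjectures of
Serre on $\ell$-independence.

Their proof passes to a Galois alteration $\bar Z$ with group $H$ and
recovers the traces at the boundary from the stalks of $Rj_*L_i$ on the stack
$[\bar Z/H]$. It rests on Gabber's absolute purity theorem and on the
stability of compatible systems under $Rj_*$ for Deligne--Mumford stacks over
$S$. This stability is due to Gabber \cite[Theorem 2]{Fujiwara} for schemes
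over $k$ and to Zheng \cite{Zheng} in general. Its proof over $K$ involves
nearby cycles and further alterations.

We keep the alteration and replace the rest by two observations. First, a
Weil element $F$ of positive degree generates a group acting \emph{freely} on
a suitable unramified cover of $\bar Z$. The quotient is a regular scheme,
and $F$ belongs to one of its local Weil groups. Second, the traces on this
local Weil group depend only on the degree, so they can be computed on any
regular one-dimensional germ through the point that is not contained in the
boundary. If the germ is flat over $S$, its generic point is a closed point
of the generic fiber, where compatibility holds by hypothesis. Otherwise it
is a germ of a curve over $k$, and the trace formula applies.

Besides the alteration theorem and basic scheme theory, we quote only
Abhyankar's lemma, and the trace formula and Poincar\'e duality for curves.
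In particular, the case of Deligne's theorem that we need is proved below.

Several ideas are borrowed. The choice of alteration and compactification,
and the reductions to closed points and to positive degree, follow \cite{LZ}.
The twist is that of Deligne and Lusztig \cite[proof of Proposition 3.3]{DL}.
Zheng \cite[Sections 2 and 3]{Zheng} already uses it, as well as a reduction
to curves, to prove his theorem on direct images. Kato \cite{Kato} studies
wild inertia by passing to cyclic quotients and then to curves, assuming that
these quotients have regular compactifications. Our contribution is to apply
the twist directly to a Weil element at the boundary, which makes direct
images in dimension greater than one unnecessary.

Section \ref{s.ncd} treats a class of systems on the complement of a normal
crossing divisor. Section \ref{s.twist} constructs the twist and proves
Theorem \ref{t.main}.

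\section{Small systems along a normal crossing divisor}\label{s.ncd}

We regard a lisse $\Qlb$-sheaf ($\ell\ne p$) on a connected normal $S$-scheme
$Y$ as a continuous representation $\rho\colon\pi_1(Y)\to\GL_r(\cO)$, where
$\cO$ is the ring of integers of a finite extension of $\Q_\ell$. Normal
crossings are understood in the \'etale-local sense.

\begin{defn}
The sheaf is \emph{small} if, in a suitable basis, $\rho(g)\equiv
1\pmod{\ell^2}$ for all $g\in\pi_1(Y)$ of degree $0$. A system $(L_i)$ is
\emph{small} if each $L_i$ is the difference of the classes of two small
sheaves.
\end{defn}

Smallness and compatibility are both preserved by pullback along morphisms of
$S$-schemes of finite type.

\begin{prop}\label{p.ncd}
Let $Y$ be the complement of a normal crossing divisor $D$ in a connected
regular scheme $\bar Y$ of finite type over $S$, and let $y$ be a closed
point of $\bar Y_k$. Every small compatible system on $Y$ is compatible at
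$y$.
\end{prop}

This is a special case of \cite[Proposition 2.10]{LZ}, with no group action.
We prove it directly, after three lemmas. The first is Grothendieck's
monodromy argument \cite[Appendix]{ST}.

\begin{lemma}\label{l.inertia}
Let $Y$ and $y$ be as above and let $\cF$ be a small sheaf on $Y$. The
subgroup $J\subseteq\pi_1(Y_{(y)})$ of elements of degree $0$ acts trivially
on the semisimplification of $\cF|_{Y_{(y)}}$. In particular, for $F\in
W(Y_{(y)})$, the number $\tr(F,\cF)$ depends only on $\deg F$.
\end{lemma}

\begin{proof}
The group $J$ is the fundamental group of the complement of $D$ in the strict
Henselization of $\bar Y$ at $y$. By Abhyankar's lemma \cite[XIII, Corollaire
5.3]{SGA1}, its maximal pro-$\ell$ quotient is $\Z_\ell(1)^d$, with one
factor for each branch of $D$. Since $\cF$ is small, $\rho|_J$ factors
through this quotient.

Take $\Phi\in W(Y_{(y)})$ of degree $n>0$ fixing each branch. For $g\in J$ we
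have $\rho(\Phi^{-1}g\Phi)=\rho(g)^{q^n}$. Thus
$\lambda\mapsto\lambda^{q^n}$ permutes the eigenvalues of $\rho(g)$, and they
are roots of unity. Being congruent to $1$ modulo $\ell^2$, they equal $1$.
So $J$ acts by commuting unipotent operators, and has a nonzero fixed vector
in each irreducible subquotient of $\cF|_{Y_{(y)}}$. As $J$ is normal, it
fixes the whole subquotient.
\end{proof}

The second lemma is a standard rationality statement (cf.\ \cite[Lemma
8.1]{Illusie}).

\begin{lemma}\label{l.rat}
For $i\in I$ and $m\in\Z$, let
$a_i(m)=\tr(A_iB_i^m)-\tr(A'_i(B'_i)^m)$, where $A_i$, $B_i$, $A'_i$, $B'_i$
are square matrices over $\Qlib$ and $B_i$, $B'_i$ are invertible. If
$(a_i(m))$ is compatible for all large $m$, then it is compatible for all
$m$.
\end{lemma}

\begin{proof}
By shifting $m$ and descending induction, it suffices to deduce the case
$m=0$ from the cases $m\ge1$. Write $a_i(m)=\iota_i(a(m))$ for $m\ge 1$, and
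put $P=\sum_{m\ge1}a(m)T^m\in Q[[T]]$. Then
\[
\iota_i(P)=\tr\bigl(A_i(1-TB_i)^{-1}\bigr)
-\tr\bigl(A'_i(1-TB'_i)^{-1}\bigr)-a_i(0)
\]
is a rational function with value $-a_i(0)$ at $T=\infty$. Finding a
denominator for $P$ amounts to solving linear equations with coefficients in
$Q$, so $P\in Q(T)$. Hence $a_i(0)=\iota_i(-P(\infty))$ for all $i$.
\end{proof}

\begin{remark}\label{r.pos}
Compatibility at a point $x$ may therefore be checked on elements of positive
degree. Indeed, $\pi_1(X_{(x)})$ surjects onto $\pi_1(x)$, so $W(X_{(x)})$
contains some $\Phi$ of positive degree. For any $F\in W(X_{(x)})$, apply the
lemma to $\tr(F\Phi^m,L_i)$.
\end{remark}

The third lemma is a case of Deligne's theorem. Its proof, by duality and an
auxiliary cover, is modeled on the arguments of Deligne \cite{Deligne} and
Gabber \cite{Fujiwara}. Let $C$ be a smooth curve over $k$. For a bounded
constructible complex $\cK$ on $C$ and $m\ge1$, the trace formula
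\cite[Rapport, Th\'eor\`eme 3.2]{SGA4h} states that
\begin{equation}\label{e.trace}
\sum_{x\in C(\F_{q^m})}\tr(\Fr_x,\cK)
=\tr(\Fr^m,R\Gamma_c(C_{\bar k},\cK)),
\end{equation}
where $\Fr_x$ is the geometric Frobenius of $\F_{q^m}$ acting on the stalk at
$x$. For $\cF$ lisse, Poincar\'e duality \cite[XVIII, 3.2]{SGA4} identifies
$H^s(C_{\bar k},\cF)$ with the dual of $H^{2-s}_c(C_{\bar k},\cF^\vee)(1)$,
so that
\begin{equation}\label{e.dual}
\tr(\Fr,R\Gamma(C_{\bar k},\cF))
=q\,\tr(\Fr^{-1},R\Gamma_c(C_{\bar k},\cF^\vee)).
\end{equation}

\begin{lemma}\label{l.curve}
Let $C$ be a dense open subscheme of a connected smooth projective curve
$\bar C$ over $k$, let $c\in\bar C-C$, and let $(L_i)$ be a small compatible
system on $C$. Then $(\tr(F,L_i))$ is compatible for every $F\in W(C_{(c)})$
of degree $n>0$.
\end{lemma}

\begin{proof}
After extending scalars to $\F_{q^n}$, the element $F$ lifts to the local
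Weil group at a rational point above $c$. So we may assume that $n=1$ and
that $c$ belongs to the set $B$ of $k$-rational points of $\bar C-C$. For
$b\in B$, all elements of degree $1$ in $W(C_{(b)})$ have the same trace
$t_i(b)$ on $L_i$, by Lemma \ref{l.inertia}.

We claim that $(\sum_{b\in B}t_i(b))$ is compatible. Let $j\colon C\to\bar C$
be the inclusion. The stalk of $Rj_*$ at $b$ is the cohomology of the inertia
group $J$, an extension of $\Z_\ell(1)$ by a group of order prime to $\ell$.
If $J$ acts trivially on $V$, then $H^0(J,V)=V$, $H^1(J,V)=V(-1)$, and the
higher groups vanish. By Lemma \ref{l.inertia} and additivity,
$\tr(\Fr_b,Rj_*L_i)=(1-q)t_i(b)$. Applying \eqref{e.trace} to $Rj_*L_i$ on
$\bar C$, and then \eqref{e.dual}, we get
\[
\sum_{x\in C(k)}\tr(\Fr_x,L_i)+(1-q)\sum_{b\in B}t_i(b)
=q\,\tr(\Fr^{-1},R\Gamma_c(C_{\bar k},L_i^\vee)).
\]
The first sum is compatible by hypothesis. The system $(L_i^\vee)$ is
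compatible, because $\tr(g,L_i^\vee)=\tr(g^{-1},L_i)$. Hence the traces of
$\Fr^m$ on $R\Gamma_c(C_{\bar k},L_i^\vee)$ are compatible for $m\ge1$ by
\eqref{e.trace}, and for $m=-1$ by Lemma \ref{l.rat}. The claim follows.

To isolate $c$, choose $f\in k(C)$ with value $0$ at $c$ and value $1$ at the
other points of $\bar C-C$. Let $\bar C'$ be the normalization of $\bar C$ in
the \'etale algebra $k(C)[u]/(u^q-u-f)$, and let $C'$ be the inverse image of
$C$. Away from the poles of $f$, the curve $\bar C'$ is the \'etale cover
$u^q-u=f$. Since $u^q-u$ vanishes on $k$, the rational points of $\bar C'-C'$
are exactly the $q$ points above $c$, and the Henselization at each of them
is $\bar C_{(c)}$. The claim, applied to the components of $C'$, shows that
$(q\,t_i(c))$ is compatible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.ncd}]
Let $(L_i)$ be the system and let $F\in W(Y_{(y)})$. If $y\in Y$, the
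assertion is part of the hypothesis, so assume $y\in D$. By Remark
\ref{r.pos} we may assume $\deg F>0$.

Let $f$ be an equation of $D$ in $A=\cO_{\bar Y,y}$. There is a prime $\fp$
of $A$, not containing $f$, such that $R=A/\fp$ is a discrete valuation ring.
Indeed, if $\dim A=1$, take $\fp=0$. Otherwise, let $t_1,t_2$ be part of a
regular system of parameters. The ideals $(t_1+t_2^m)$, $m\ge1$, are primes
of height one with regular quotient. They are distinct, since a prime
containing two of them contains $t_2$ and $t_1$. Only finitely many of them
contain $f$. Divide by one that does not, and repeat.

Let $\xi\in Y$ be the point defined by $\fp$, and let $\eta$ be the spectrum
of the fraction field of the Henselization $R^h$. The homomorphism $A^h\to
R^h$ gives a morphism $\eta\to Y_{(y)}$. As $R^h$ has residue field
$\kappa(y)$, the group $\pi_1(\eta)$ surjects onto $\pi_1(y)$, so there is
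$F'\in W(\eta)$ with $\deg F'=\deg F$. By Lemma \ref{l.inertia},
\[
\tr(F,L_i)=\tr(F',L_i)\qquad\text{for all } i\in I.
\]

Suppose $\xi\in Y_K$. The dimension formula \cite[Theorem 15.6]{Matsumura}
for $\cO_K\subseteq R$ gives
\[
\trdeg(\kappa(\xi)/K)=\dim R-\dim\cO_K+\trdeg(\kappa(y)/k)=0.
\]
Thus $\xi\in\lvert Y\rvert$. Since $F'$ acts through its image in $W(\xi)$,
its traces are compatible by hypothesis.

Suppose $\xi\in Y_k$. Then $R$ is the local ring at a closed point $c$ of a
connected smooth projective curve $\bar C$ over $k$. The morphism $\xi\to Y$
extends to a dense open subscheme $C\subseteq\bar C-\{c\}$, and
$\eta=C_{(c)}$. Lemma \ref{l.curve} applies to $F'$ and the pullback of
$(L_i)$ to $C$.
\end{proof}

\section{Unramified twists of a Galois alteration}\label{s.twist}

We reduce Theorem \ref{t.main} to Proposition \ref{p.ncd} one Weil element at
a time. The geometric input is de Jong's theorem on Galois alterations
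\cite[Theorem 5.13]{dJ}, with Gabber's refinement \cite[4.4]{Vidal}. We use
it in the form given by \cite[Lemme 3.8]{Zheng}, as Lu and Zheng do, and
state it in terms of function fields.

\begin{theorem}[de Jong]\label{t.dJ}
Let $X$ be an integral separated scheme of finite type over $S$ with function
field $E$, and let $E_0/E$ be a finite Galois extension. There are a finite
normal extension $E'/E$ containing $E_0$, a regular integral projective
$S$-scheme $\bar Z$ with function field $E'$, and a normal crossing divisor
$D\subseteq\bar Z$, such that
\begin{enumerate}
\item the action of $H=\Aut(E'/E)$ extends to $\bar Z$ and preserves $D$;
\item the inclusion $E\subseteq E'$ comes from an $S$-morphism $\bar Z-D\to
X$.
\end{enumerate}
\end{theorem}

We keep this notation in the next two lemmas. The extension $E'/E$ may be
inseparable, and the first lemma corrects for this (cf.\ \cite[Lemma
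2.14]{LZ}).

\begin{lemma}\label{l.model}
There is a normal integral projective $S$-scheme $\bar U$ with function field
$E$ whose normalization in $E'$ is $\bar Z$.
\end{lemma}

\begin{proof}
The quotient $\bar Z/H$ is projective over $S$, and its function field
$(E')^H$ is purely inseparable over $E$, say of degree $e$. Embed $\bar Z/H$
in $\PP^N_S$ and compose with the finite $S$-endomorphism of $\PP^N_S$
raising the coordinates to the power $e$. This gives a finite morphism $\bar
Z\to\PP^N_S$. The function field of its image is contained in $E$, because
$E$ contains the $e$-th power of every element of $(E')^H$. Take for $\bar U$
the normalization of the image in $E$, which is finite over the image by
excellence.
\end{proof}

Fix an algebraic closure $\Omega$ of $E'$. For any field $E_1$ between $E$
and $\Omega$, we identify $\pi_1(\Spec(E_1))$ with $\Aut(\Omega/E_1)$.

\begin{lemma}\label{l.twist}
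Let $F\in\Aut(\Omega/E)$ have degree a positive integer $n$. There is a
finite extension $E_F\subseteq\Omega$ of $E$, fixed pointwise by $F$, such
that
\begin{enumerate}
\item every element of degree $0$ of $\Aut(\Omega/E_F)$ acts trivially on
$E'$;
\item the normalization $\bar Y$ of $\bar U$ in $E_F$ is regular, and the
inclusion $E\subseteq E_F$ comes from an $S$-morphism $Y\to X$, where $Y$ is
the complement of a normal crossing divisor in $\bar Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the order of $H$, and let $\zeta\in\Omega$ be a root of unity of
order $q^{nh}-1$. An automorphism of degree $d\in\Z$ sends $\zeta$ to
$\zeta^{q^{-d}}$, so it fixes $\zeta$ if and only if $nh$ divides $d$. The
field $M=E'(\zeta)$ is normal over $E$. Let $G$ be the finite group generated
by $F|_M$, and put $E_F=M^G$. If $F^m$ fixes $\zeta$, then $h$ divides $m$,
so $F^m$ is also trivial on $E'$. Thus the stabilizer of $\zeta$ in $G$ is
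trivial, and by Galois theory
\begin{equation}\label{e.twist}
E_F(\zeta)=M=E'(\zeta).
\end{equation}
This proves (1), since elements of degree $0$ fix $\zeta$.

Let $\bar V$ be the normalization of $\bar U$ in $M$. The order of $\zeta$ is
invertible on $S$, so by \eqref{e.twist} both morphisms
\[
\bar Y\longleftarrow\bar V\longrightarrow\bar Z
\]
are finite \'etale covers, and the first is Galois with group $G$. Hence
$\bar V$ and $\bar Y$ are regular. The second morphism is equivariant for the
restriction map $G\to H$, so the inverse image $D'$ of $D$ in $\bar V$ is a
$G$-stable normal crossing divisor. It descends to a normal crossing divisor
in $\bar Y$, with complement $Y=(\bar V-D')/G$. The composite $\bar
V-D'\to\bar Z-D\to X$ is $G$-invariant, because $G$ fixes $E$ and $X$ is
separated. It therefore factors through $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
We may assume $X$ reduced and nonempty. By Noetherian induction, it suffices
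to find a nonempty open $U\subseteq X$ and a normal compactification $\bar U$
of $U$ on which $(L_i|_U)$ is compatible. As $X$ is excellent, we may shrink
it so that it is integral, normal and affine. Let $E$ be its function field.

Write $L_i=[\cF_i]-[\cG_i]$ with $\cF_i$ and $\cG_i$ lisse, and choose stable
lattices in these representations. Since $I$ is finite, there is a finite
Galois extension $E_0/E$ whose absolute Galois group acts trivially, for
every $i$, on the two lattices modulo $\ell_i^2$. Apply Theorem \ref{t.dJ}
and Lemma \ref{l.model}. The $S$-schemes $X$ and $\bar U$ have the same
function field, hence a common dense open subscheme $U$. We show that
$(L_i|_U)$ is compatible at every $x\in\lvert\bar U\rvert$.

First let $x$ be a closed point of $\bar U_k$, and let $F\in W(U_{(x)})$. By
Remark \ref{r.pos} we may assume $\deg F>0$. The scheme $U_{(x)}$ is integral
and normal, and its function field $E_x$ is algebraic over $E$. Embed $E_x$
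in $\Omega$ over $E$, lift $F$ to $\Aut(\Omega/E_x)$, and apply Lemma
\ref{l.twist} to the lift. The pullback of $(L_i)$ along $Y\to X$ is
compatible. It is small by part (1) of that lemma, since $E_0\subseteq E'$
and $\Aut(\Omega/E_F)$ surjects onto $\pi_1(Y)$.

The fixed field $\Omega^F$ contains both $E_F$ and $E_x$, which gives a
morphism
\[
\Spec(\Omega^F)\to Y\times_{\bar U}\bar U_{(x)}=\coprod_{y}Y_{(y)}.
\]
Here $y$ runs through the points of $\bar Y$ above $x$, and the equality
holds because $\bar Y$ is finite over $\bar U$. Thus
$F\in\Aut(\Omega/\Omega^F)$ defines an element of some $W(Y_{(y)})$ with the
same image in $\pi_1(X)$ as the element we started from. Its traces are
compatible by Proposition \ref{p.ncd}.

Now let $x$ be a closed point of $\bar U_K$. The ring of integers $R$ of
$\kappa(x)$ is a Henselian discrete valuation ring with finite residue field.
By properness, $x\to\bar U$ extends to $\Spec(R)$, and the extension factors
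through $\bar U_{(x')}$ for a closed point $x'$ of $\bar U_k$. Since $\bar
U_{(x')}$ is a limit of \'etale $\bar U$-schemes, the lift $x\to\bar
U_{(x')}$ extends to a $\bar U$-morphism $\bar U_{(x)}\to\bar U_{(x')}$. The
induced map $W(U_{(x)})\to W(U_{(x')})$ preserves traces, so compatibility at
$x$ follows from compatibility at $x'$.
\end{proof}

\begin{remark}
If $X$ is a $K$-scheme, then so is $Y$, and the second case in the proof of
Proposition \ref{p.ncd} does not occur. Lemma \ref{l.curve} is then not
needed, and the proof of Theorem \ref{t.main} uses no cohomology.
\end{remark}

\begin{thebibliography}{SGA4$\frac12$}

\bibitem[De]{Deligne} P.~Deligne, \emph{Les constantes des \'equations
fonctionnelles des fonctions $L$}, Modular functions of one variable II,
Lecture Notes in Math.\ 349, Springer, 1973, 501--597.

\bibitem[DL]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of
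reductive groups over finite fields}, Ann.\ of Math.\ (2) \textbf{103}
(1976), 103--161.

\bibitem[dJ]{dJ} A.~J.~de Jong, \emph{Families of curves and alterations},
Ann.\ Inst.\ Fourier \textbf{47} (1997), 599--621.

\bibitem[Fu]{Fujiwara} K.~Fujiwara, \emph{Independence of $\ell$ for
intersection cohomology (after Gabber)}, Algebraic geometry 2000, Azumino,
Adv.\ Stud.\ Pure Math.\ 36, Math.\ Soc.\ Japan, 2002, 145--151.

\bibitem[Il]{Illusie} L.~Illusie, \emph{Miscellany on traces in $\ell$-adic
cohomology: a survey}, Jpn.\ J.\ Math.\ \textbf{1} (2006), 107--136.

\bibitem[Ka]{Kato} H.~Kato, \emph{Wild ramification and restrictions to
curves}, arXiv:1611.07642.

\bibitem[LZ]{LZ} Q.~Lu and W.~Zheng, \emph{Compatible systems and
ramification}, Compos.\ Math.\ \textbf{155} (2019); arXiv:1801.03221.

\bibitem[Ma]{Matsumura} H.~Matsumura, \emph{Commutative ring theory},
Cambridge Stud.\ Adv.\ Math.\ 8, Cambridge University Press, 1986.

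\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe
fondamental}, Lecture Notes in Math.\ 224, Springer, 1971.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3,
Lecture Notes in Math.\ 305, Springer, 1973.

\bibitem[SGA4$\frac12$]{SGA4h} P.~Deligne, \emph{Cohomologie \'etale},
Lecture Notes in Math.\ 569, Springer, 1977.

\bibitem[ST]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian
varieties}, Ann.\ of Math.\ (2) \textbf{88} (1968), 492--517.

\bibitem[Vi]{Vidal} I.~Vidal, \emph{Th\'eorie de Brauer et conducteur de
Swan}, J.\ Algebraic Geom.\ \textbf{13} (2004), 349--391.

\bibitem[Zh]{Zheng} W.~Zheng, \emph{Sur l'ind\'ependance de $l$ en
cohomologie $l$-adique sur les corps locaux}, Ann.\ Sci.\ \'Ec.\ Norm.\
Sup\'er.\ (4) \textbf{42} (2009), 291--334; arXiv:0711.3658.

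\end{thebibliography}

\end{document}
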